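\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\barg}{\overline{G}}
\newcommand{\yt}{\tilde{y}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Bergman Polynomials and Regions with Corners]{Bergman Polynomials, Hessenberg Matrices, and Regions with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bergman polynomials of a region bounded by a piecewise analytic Jordan curve without cusps. We determine the exact rate at which the diagonals of the associated Hessenberg matrix converge. The rate $n^{-2}$, observed numerically by Saff and Stylianopoulos, holds if and only if the interior angles $\alpha_j\pi$ satisfy $\alpha_i^{-1}+\alpha_j^{-1}\geq3/2$ whenever $i\neq j$. We also find the first correction to the strong asymptotics outside the region and the leading term inside it. As a consequence, the full sequence of zero counting measures converges to the equilibrium measure whenever the interior conformal map has a singularity on the boundary.
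\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a bounded region whose boundary is a Jordan curve. Orthonormalizing the monomials with respect to area measure on $G$ produces the \textit{Bergman polynomials} $p_n(z)=\kappa_nz^n+\cdots$, where $\kappa_n>0$. In this basis, multiplication by $z$ is represented by the Hessenberg matrix
\[
M_{jk}=\int_Gzp_{k-1}(z)\overline{p_{j-1}(z)}\,dx\,dy,\qquad j,k\geq1.
\]
Two conformal maps govern the behavior of these objects. The first is the map $\Phi$ from the exterior $\Omega$ of $\barg$ to the exterior of the closed unit disk, whose inverse we write as
\[
\psi(w)=b_{-1}w+b_0+\frac{b_1}{w}+\frac{b_2}{w^2}+\cdots,\qquad b_{-1}>0.
\]
The second is any conformal map $f$ from $G$ onto the unit disk $\bbD$.

When $\partial G$ is analytic, Carleman's theorem describes $p_n$ in $\Omega$ up to a geometrically small error (see \cite{Gaier}). Our interest is in what corners do. Throughout the paper, $\partial G$ is a finite union of closed arcs, each contained in an open regular analytic arc. They meet at points $z_1,\ldots,z_d$ with interior angles $\alpha_j\pi$, where $0<\alpha_j<2$. For such regions, Stylianopoulos \cite{Corners} proved that
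\begin{equation}\label{sty}
p_n(z)=\sqrt{\frac{n+1}{\pi}}\,\Phi'(z)\Phi(z)^n\left(1+O(1/n)\right),\qquad z\in\Omega.
\end{equation}
Saff and Stylianopoulos \cite{Shift} then showed that $M_{n-k,n}\rightarrow b_k$, and Beckermann and Stylianopoulos \cite{Grunsky} improved their error estimate to
\begin{equation}\label{bs}
\Delta_{n,k}:=\sqrt{\frac{n-k}{n}}\,M_{n-k,n}-b_k=O(1/n),\qquad k\geq-1\mbox{ fixed}.
\end{equation}

These results leave three questions that, to our knowledge, have remained open. The first concerns the true size of $\Delta_{n,k}$. The computations in \cite{Shift} point to the order $n^{-2}$, and the gap between this and (\ref{bs}) is noted in \cite{Grunsky}. The second concerns the true size of the error in (\ref{sty}). Numerical evidence in \cite{Corners,Grunsky} suggests that $1/n$ is sharp, and Mi\~{n}a-D\'{i}az \cite{MD} confirmed this for one particular region. The third concerns the behavior of $p_n$ inside $G$, where upper bounds and lower bounds along subsequences are known (see \cite{MSS,Corners}), but no asymptotic formula covers a general corner.

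Our starting point is an idea of Simanek \cite{Simanek}. By expanding the corner entry of the resolvent of a truncation of $M$, he showed for general measures that the diagonals of $M$ and the Laurent coefficients of the ratio of consecutive polynomials determine one another in a triangular way. This suggests an explanation for the numerical data: a term of size $1/n$ in (\ref{sty}) should contribute only $n^{-2}$ to a ratio. The explanation is incomplete, because a term that oscillates with $n$ is not reduced by passing to a ratio. We will see that every pair of reentrant corners produces such a term.

To state our results, we define
\[
\theta_j=\frac{2-\alpha_j}{\alpha_j},\qquad c_j=\frac{(1-\alpha_j)^2}{6\alpha_j},\qquad c=\sum_{j=1}^dc_j,
\]
and
\[
w_j=\Phi(z_j),\qquad\zeta_j=f(z_j),\qquad\omega_{ij}=\bar{w}_iw_j,\qquad P_j(w)=\frac12\cdot\frac{w+w_j}{w-w_j}.
\]
Let $\tau$ be the smallest among the number $1$ and the numbers $\theta_i+\theta_j$ with $i\neq j$. Let $\mcp$ be the (possibly empty) set of ordered pairs $(i,j)$ with $i\neq j$ and $\theta_i+\theta_j=\tau$. We write $[w^{-k}]F$ for the coefficient of $w^{-k}$ in the Laurent series of $F$ at infinity. Our main result is the following.

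\begin{theorem}\label{hess}
There are positive numbers $\eps$ and $q_{ij}$, $(i,j)\in\mcp$, so that for each fixed $k\geq-1$,
\begin{align*}
\Delta_{n,k}&=\frac{1}{n^2}\,[w^{-k}]\Big(w\psi'(w)\sum_{j=1}^dc_jP_j(w)\Big)\\
&\quad+\frac{1}{n^{1+\tau}}\sum_{(i,j)\in\mcp}q_{ij}\,\omega_{ij}^n\,[w^{-k}]\Big(\big(\psi(\omega_{ij}w)-\psi(w)\big)P_i(w)\Big)+O(n^{-1-\tau-\eps}).
\end{align*}
\end{theorem}

This gives a complete answer to the first question.

\begin{corollary}\label{iff}
If some $\alpha_j\neq1$, then $0<\limsup_{n\rightarrow\infty}n^{1+\tau}|\Delta_{n,-1}|<\infty$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\Delta_{n,k}=O(n^{-2})$ for every $k\geq-1$.
\item $\alpha_i^{-1}+\alpha_j^{-1}\geq3/2$ whenever $i\neq j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{hess} with $k=-1$ reads
\[
\frac{2}{b_{-1}}n^{1+\tau}\Delta_{n,-1}=cn^{\tau-1}+\sum_{(i,j)\in\mcp}q_{ij}(\omega_{ij}-1)\omega_{ij}^n+o(1).
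\]
If $\tau=1$, the right side has mean value $c$, which is positive if some $\alpha_j\neq1$. If $\tau<1$, then $\mcp$ is not empty. Terms with equal $\omega_{ij}$ cannot cancel because $q_{ij}>0$, so the sum has positive mean square. Finally, (2) says precisely that $\tau=1$.
\end{proof}

\noindent\textit{Remark.} Condition (2) holds if at most one interior angle exceeds $\pi$, and in particular if $G$ is convex. It fails if two interior angles exceed $4\pi/3$.

\vspace{2mm}

The next theorem answers the second question.

\begin{theorem}\label{outside}
There is an $\eps>0$ so that, uniformly on closed subsets of $\Omega\cup\{\infty\}$,
\[
p_n(z)=\sqrt{\frac{n+1}{\pi}}\,\Phi'(z)\Phi(z)^n\Big(1+\frac1n\sum_{j=1}^dc_jP_j(\Phi(z))+O(n^{-1-\eps})\Big).
\]
In particular,
\begin{equation}\label{lead}
1-\frac{n+1}{\pi\kappa_n^2b_{-1}^{2n+2}}=\frac{c}{n}+O(n^{-1-\eps}).
\end{equation}
\end{theorem}

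The closest earlier result is due to Johansson and Viklund \cite{JV}, and the constant $c$ first appears there. They consider the Coulomb gas partition function $Z_n(G)=\prod_{k<n}\kappa_k^{-2}$ and prove that $\log(Z_n(G)/Z_n(\bbD))=-(c+o(1))\log n$ when $b_{-1}=1$. This is a logarithmic average of (\ref{lead}). We can sharpen it as follows.

\begin{corollary}\label{gas}
If $b_{-1}=1$, then $n^{c}Z_n(G)/Z_n(\bbD)$ converges to a finite positive limit.
\end{corollary}

\begin{proof}
By (\ref{lead}), the quotient $Z_n(G)/Z_n(\bbD)$ is a product of $n$ positive factors, the $k$th of which is $1-c/k+O(k^{-1-\eps})$.
\end{proof}

For the third question we attach an exponent $\beta_j$ to each corner. If $1/\alpha_j\notin\bbN$, we set $\beta_j=\theta_j$. If $1/\alpha_j=m\in\bbN$, let $T_j$ be the $m$th iterate of the composition of the Schwarz reflections in the two arcs meeting at $z_j$. This is a holomorphic germ that fixes $z_j$ and has derivative $1$ there. If $T_j$ is the identity, we set $\beta_j=\infty$. Otherwise $T_j(z)-z$ has a zero of some order $\nu+1$ at $z_j$, and we set $\beta_j=(2-\alpha_j)(m+\nu)$. Put
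\[
\beta=\min_j\beta_j,\qquad\mcj=\{j:\beta_j=\beta\}.
\]
We will see that $\beta=\infty$ exactly when $f$ extends analytically to a neighborhood of $\barg$. That case is treated by Mi\~{n}a-D\'{i}az and Wennman in \cite{MDW}, and our next theorem covers all of the others.

\begin{theorem}\label{inside}
If $\beta<\infty$, then there are $\eps>0$ and nonzero constants $C_j$ so that, uniformly on compact subsets of $G$,
\[
p_n(z)=\frac{1}{n^{\beta+1/2}}\Big(\sum_{j\in\mcj}\frac{C_jw_j^nf'(z)}{(\zeta_j-f(z))^2}+O(n^{-\eps})\Big).
\]
\end{theorem}

Let $\nu_n$ be the normalized counting measure of the zeros of $p_n$. Levin, Saff, and Stylianopoulos \cite{LSS} proved that some subsequence of $\{\nu_n\}$ converges to the equilibrium measure of $\barg$ if and only if $f$ does not extend analytically to a neighborhood of $\barg$. Convergence of the full sequence was proved in \cite{SSzeros} in the presence of a reentrant corner, by a method that does not apply to convex regions. Theorem \ref{inside} removes this restriction.

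\begin{corollary}\label{zeros}
If $f$ does not extend analytically to a neighborhood of $\barg$, then the full sequence $\{\nu_n\}$ converges weakly to the equilibrium measure of $\barg$. Moreover, each compact subset of $G$ contains at most $2|\mcj|-2$ zeros of $p_n$ when $n$ is large.
\end{corollary}

The papers \cite{Grunsky,JV} work with the upper left blocks of a matrix built from the Grunsky coefficients. We work with the lower right blocks of the inverse matrix, whose entries are explicit in terms of $f\circ\psi$. As in \cite{Simanek}, we read off the polynomials from the entries of an inverse near its corner, and we compare the matrix with its shift along the diagonal. Several ingredients are borrowed. Exchanging upper left blocks for lower right blocks is familiar from the Borodin--Okounkov formula \cite{BO}. The identity (\ref{gram}) below is the symplectic relation of Nag and Sullivan \cite{NS}. The reduction of a corner to a Mellin convolution appears in \cite{JV}, and expansions of the Bergman kernel in the exterior coordinate are used in \cite{MDW}. We do not treat cusps, and we make no attempt to optimize $\eps$.

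In Section \ref{proofs} we prove Theorems \ref{hess} and \ref{outside}. Section \ref{int} contains the proofs of Theorem \ref{inside} and Corollary \ref{zeros}, and Section \ref{examples} gives examples.

\section{Proof of the Main Theorems}\label{proofs}

From now on, $\eps$ denotes a positive constant that depends only on $G$ and may decrease from one occurrence to the next. We write $X\lesssim Y$ for $X=O(Y)$ and $k\wedge l$ for $\min\{k,l\}$. Inner products are linear in the first entry.

\subsection{From Ratios to Diagonals}
We begin with a quantitative form of the passage from ratios to diagonals in \cite[Theorems 1.2 and 1.6]{Simanek}. Define
\[
r_n(w)=\sqrt{\pi/n}\;w^{1-n}\psi'(w)p_{n-1}(\psi(w)),\qquad|w|>1.
\]
This function is analytic and nonzero at infinity. We say that an estimate holds \textit{coefficientwise} if it holds for each fixed Laurent coefficient at infinity.

\begin{lemma}\label{transfer}
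Suppose $a>0$ and $r_{n+1}/r_n=1+O(n^{-a})$ coefficientwise. Then for each fixed $k\geq-1$,
\[
\Delta_{n,k}=-[w^{-k}]\sum_{l=-1}^kb_lw^{-l}\Big(\frac{r_{n-l}(w)}{r_n(w)}-1\Big)+O(n^{-2a}).
\]
\end{lemma}

\begin{proof}
Divide the identity $zp_{n-1}=\sum_{l=-1}^{n-1}M_{n-l,n}p_{n-l-1}$ by $p_{n-1}$ and set $z=\psi(w)$ to obtain
\[
\psi(w)=\sum_{l=-1}^{n-1}(b_l+\Delta_{n,l})w^{-l}\frac{r_{n-l}(w)}{r_n(w)}.
\]
Comparing coefficients of $w^{-k}$ gives
\[
\Delta_{n,k}=-[w^{-k}]\sum_{l=-1}^k(b_l+\Delta_{n,l})w^{-l}\Big(\frac{r_{n-l}(w)}{r_n(w)}-1\Big).
\]
For fixed $l$, the last factor is $O(n^{-a})$ coefficientwise. Induction on $k$ shows that $\Delta_{n,k}=O(n^{-a})$, and substituting this on the right proves the lemma.
\end{proof}

\subsection{A Gram Matrix}
We use Lehman's theorem \cite{Lehman} in the following form. Suppose two regular analytic arcs form a corner of opening $\alpha\pi>0$ at the origin, and $F$ is a conformal map that takes the corner onto a one-sided neighborhood of a circular arc. Then for every $\Theta$ there is a $\rho>0$ so that $F$ continues analytically to the sector $0<|z|<\rho$, $|\arg z|<\Theta$ on the Riemann surface of the logarithm, and there
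\[
F(z)-F(0)=Cz^{1/\alpha}(1+O(|z|^{\eps})),\qquad C\neq0.
\]
The same holds for the inverse map with $\alpha$ in place of $1/\alpha$. By Cauchy's estimates, these relations may be differentiated.

Write $f(\psi(e^{is}))=e^{iH(s)}$, where $H$ is an increasing homeomorphism of $\bbR$, and write $w_j=e^{is_j}$. Away from the points $s_j+2\pi\bbZ$, the function $H$ is analytic and $H'>0$. Set $H_j(\sigma)=H(s_j+\sigma)-H(s_j)$. Applying Lehman's theorem to $f$ and $\psi$ gives a number $a_j>0$ so that
\begin{equation}\label{weld}
H_j(\pm\sigma)=\pm a_j\sigma^{\theta_j}(1+O(|\sigma|^\eps)),\quad H_j'(\pm\sigma)=a_j\theta_j\sigma^{\theta_j-1}(1+O(|\sigma|^\eps))
\end{equation}
for small $\sigma>0$, and also after continuation in $\sigma$ to any finite sector. The constant is the same for both signs, since both sides of the corner obey the same two power laws.

Let $\mcd$ be the Hilbert space of analytic functions on $G$ modulo constants, with inner product $\langle u,v\rangle=\pi^{-1}\int_Gu'\overline{v'}\,dx\,dy$. Polynomials are dense in $\mcd$ (see \cite{Gaier}). Hence the polynomials $u_n$ defined by $u_n'=\sqrt{\pi}p_{n-1}$, $n\geq1$, form an orthonormal basis.

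For a function $g$ on $\partial G$, let $\hat g(m)$ and $\check g(m)$ be the Fourier coefficients of $g\circ\psi$ and $g\circ f^{-1}$. We apply this only to polynomials, to powers of $\Phi$, and to functions of $f$ that are analytic near $\partial\bbD$. In either parametrization, such functions are absolutely continuous with derivative in some $L^p$, $p>1$. Thus their Fourier coefficients are summable and $O(1/m)$. Since a Stieltjes integral does not depend on the parametrization,
\begin{equation}\label{symp}
\sum_{m\in\bbZ}m\,\hat g_1(m)\overline{\hat g_2(m)}=\frac{1}{2\pi i}\oint_{\partial G}\bar g_2\,dg_1=\sum_{m\in\bbZ}m\,\check g_1(m)\overline{\check g_2(m)}.
\end{equation}

For $k\geq1$, let $\phi_k=\Phi^k/\sqrt{k}$ and $v_k=\sum_{m\geq1}\check\phi_k(m)f^m\in\mcd$. Define $x_k(u)=\langle u,v_k\rangle$ for $u\in\mcd$. If $u$ is a polynomial, or a function of $f$ that is analytic near $\overline{\bbD}$, then (\ref{symp}) shows
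\begin{equation}\label{xk}
x_k(u)=\sqrt{k}\,\hat u(k).
\end{equation}
Let $N_{kl}=\langle v_l,v_k\rangle$. Applying (\ref{symp}) to the pair $(\phi_l,\phi_k)$ gives
\[
N_{kl}=\delta_{kl}+\sum_{m\geq1}m\,\check\phi_l(-m)\overline{\check\phi_k(-m)}.
\]
Applying it to the pair $(f^{-m},\phi_k)$ and integrating by parts gives
\[
m\,\overline{\check\phi_k(-m)}=-\frac{\sqrt{k}}{2\pi}\int_0^{2\pi}e^{-imH(s)-iks}ds=\frac{B(k,m)}{\sqrt{k}},
\]
where
\[
B(k,m)=\frac{m}{2\pi}\int_0^{2\pi}H'(s)e^{-imH(s)-iks}ds.
\]
Therefore
\begin{equation}\label{gram}
N=I+A,\qquad A_{kl}=\frac{1}{\sqrt{kl}}\sum_{m=1}^\infty\frac{B(k,m)\overline{B(l,m)}}{m}.
\end{equation}
In particular, $A$ is positive semidefinite.

\subsection{The Entries of $A$}
For $x,s,t>0$, let
\[
[x]=\min\{x,1/x\}^\eps,\qquad W(s,t)=(st)^{-1/2}[s/t].
\]
We also define
\[
\gamma_j=\pi^{-1}a_j\Gamma(\theta_j+1)\cos(\pi\theta_j/2).
\]

\begin{lemma}\label{entries}
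There are smooth, real, symmetric kernels $K_j(s,t)=(st)^{-1/2}R_j(\log(s/t))$ such that $(s\partial_s)^a(t\partial_t)^bK_j\lesssim W$ for all $a,b\geq0$ and
\begin{equation}\label{symbol}
\int_\bbR R_j(x)e^{-i\xi x}dx=\frac{\sinh^2\left(\pi\xi(1-1/\theta_j)/2\right)}{\sinh(\pi\xi)\sinh(\pi\xi/\theta_j)}.
\end{equation}
With $\dot K_j=(\partial_s+\partial_t)K_j$, we have for all $k,l\geq1$
\begin{equation}\label{Aone}
A_{kl}=\sum_j\bar w_j^kw_j^lK_j(k,l)+O\big((k\wedge l)^{-\eps}W(k,l)\big)
\end{equation}
and
\begin{align}\label{Atwo}
A_{k+1,l+1}-A_{kl}&=\sum_j\bar w_j^kw_j^l\dot K_j(k,l)
+\sum_{(i,j)\in\mcp}\frac{\gamma_i\gamma_j(1-\omega_{ij})}{|\zeta_i-\zeta_j|^2}\cdot\frac{\bar w_i^kw_j^l}{k^{1/2+\theta_i}l^{1/2+\theta_j}}\\
\nonumber&\quad+O\big((k\wedge l)^{-\tau-\eps}W(k,l)\big).
\end{align}
\end{lemma}

\begin{proof}
Fix $\chi>0$ with $\chi\max\{1,\theta_1,\ldots,\theta_d\}<\pi/4$. Let $V_\rho$ be the path from $-\rho e^{i\chi}$ through $0$ to $\rho e^{-i\chi}$ that consists of two segments. By (\ref{weld}), between consecutive points $s_j$ the function $H$ extends to a thin lens, with half-angle $\chi$ at its ends, in which $\Real H'>0$. We may therefore move the integral defining $B(k,m)$ to a contour that consists of the paths $s_j+V_\rho$, with $\rho$ small, and a remainder on which $\Imag s\leq-\eps$ and $\Imag H\leq-\eps$. This gives
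\begin{equation}\label{split}
B(k,m)=\sum_j\bar w_j^k\bar\zeta_j^mB_j(k,m)+O(e^{-\eps(k+m)}),
\end{equation}
where
\[
B_j(k,m)=\frac{m}{2\pi}\int_{V_\rho}H_j'(\sigma)e^{-imH_j(\sigma)-ik\sigma}d\sigma.
\]
On $V_\rho$ we have $\Imag\sigma\leq-\eps|\sigma|$ and $\Imag H_j(\sigma)\leq-\eps|\sigma|^{\theta_j}$.

\vspace{2mm}

\noindent\underline{Step 1:} A single corner.

\vspace{2mm}

Fix $j$ and write $\theta=\theta_j$. Let $X(\sigma)=\pm(\pm\sigma)^\theta$ on the two rays of $V_\infty$, and let
\[
g(x)=\frac{x}{2\pi}\int_{V_\infty}X'(\sigma)e^{-ixX(\sigma)-i\sigma}d\sigma,\qquad|\arg x|\leq3\chi\theta/4.
\]
This function is analytic, and it is real for $x>0$ by symmetry. Clearly $g(x)\lesssim|x|$. Since $\int_{V_\infty}X'e^{-ixX}d\sigma=0$, we may replace $e^{-i\sigma}$ by $e^{-i\sigma}-1$, which gives $g(x)\lesssim|x|^{-1/\theta}$. By Cauchy's estimates, $xg'(x)$ obeys the same bounds when $|\arg x|\leq\chi\theta/2$.

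Now allow $k$ and $l$ to be complex, in the sector $|k|\geq1/2$, $|\arg k|\leq\chi/2$. Replacing $H_j$ by $a_jX$ and $V_\rho$ by $V_\infty$ turns $B_j(k,m)$ into $g(a_jm/k^\theta)$. By (\ref{weld}), the error in doing so is at most a constant times
\[
m\int_0^\infty t^{\theta-1+\eps}e^{-\eps(mt^\theta+|k|t)}dt\lesssim\min\{m|k|^{-\theta-\eps},m^{-\eps/\theta}\}.
\]
Consequently,
\begin{equation}\label{Bj}
B_j(k,m)=g(a_jm/k^\theta)+O\big(|k|^{-\eps}[m/|k|^\theta]\big),\qquad B_j(k,m)\lesssim[m/|k|^\theta].
\end{equation}
Define the analytic functions
\[
A^j(k,l)=\frac{1}{\sqrt{kl}}\sum_{m\geq1}\frac{B_j(k,m)\overline{B_j(\bar l,m)}}{m},\quad
K_j(k,l)=\frac{1}{\sqrt{kl}}\int_0^\infty g\Big(\frac{x}{k^\theta}\Big)g\Big(\frac{x}{l^\theta}\Big)\frac{dx}{x}.
\]
Both $\sum_m m^{-1}[m/|k|^\theta][m/|l|^\theta]$ and the corresponding integral are $O([|k/l|])$, with a smaller $\eps$. In particular, $K_j\lesssim W(|k|,|l|)$. The function $F(x)=g(a_jx/k^\theta)g(a_jx/l^\theta)$ satisfies $|F|+x|F'|\lesssim x^{2\eps}|kl|^{-\eps\theta}$. Taking $\eps<1/2$, we see that $\sum_mF(m)/m$ differs from $\int_0^\infty F(x)\,dx/x$ by $O(|kl|^{-\eps\theta})$. Together with (\ref{Bj}), this gives
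\begin{equation}\label{local}
A^j(k,l)-K_j(k,l)\lesssim(|k|\wedge|l|)^{-\eps}W(|k|,|l|)
\end{equation}
throughout the sector. Cauchy's estimates now give the stated bounds on the derivatives of $K_j$, and for real $k,l\geq1$ they give
\begin{equation}\label{localdiff}
A^j(k+1,l+1)-A^j(k,l)-\dot K_j(k,l)\lesssim(k\wedge l)^{-1-\eps}W(k,l).
\end{equation}

For $0<\Real q<1$, Fubini's theorem and two gamma integrals on each ray show that
\[
\int_0^\infty g(x)x^{-q-1}dx=\frac{\theta}{\pi}\,\Gamma(1-q)\Gamma(\theta q)\sin\frac{\pi(1-\theta)q}{2}.
\]
This extends by continuity to $\Real q=0$. The function $R_j$ is $\theta$ times the autocorrelation of $x\mapsto g(e^{\theta x})$. Its Fourier transform is therefore $\theta^{-1}$ times the squared modulus of the last expression at $q=i\xi/\theta$. The identities $|\Gamma(1+iy)|^2=y^2|\Gamma(iy)|^2=\pi y/\sinh(\pi y)$ now yield (\ref{symbol}).

\vspace{2mm}

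\noindent\underline{Step 2:} Two distinct corners.

\vspace{2mm}

For $i\neq j$, the corresponding terms of (\ref{split}) contribute $\bar w_i^kw_j^lA^{ij}(k,l)$ to (\ref{gram}), where
\[
A^{ij}(k,l)=\frac{1}{\sqrt{kl}}\sum_{m\geq1}\frac{(\bar\zeta_i\zeta_j)^m}{m}B_i(k,m)\overline{B_j(l,m)}.
\]
The series converges absolutely by (\ref{Bj}), so we may compute it by Abel summation under the integral signs. This gives
\[
A^{ij}(k,l)=\frac{1}{4\pi^2\sqrt{kl}}\int_{V_\rho}\int_{V_\rho}\frac{Q}{(1-Q)^2}\,H_i'(\sigma)e^{-ik\sigma}d\sigma\;\overline{H_j'(\sigma')e^{-il\sigma'}d\sigma'},
\]
where $Q=\bar\zeta_i\zeta_je^{-iH_i(\sigma)}\overline{e^{-iH_j(\sigma')}}$. Here $|Q|\leq1$, and $Q$ stays away from $1$ if $\rho$ is small, which justifies the Abel limit. We have
\[
\frac{Q}{(1-Q)^2}=-\frac{1}{|\zeta_i-\zeta_j|^2}+O(|\sigma|^\eps+|\sigma'|^\eps),
\]
and (\ref{weld}) gives $(2\pi)^{-1}\int_{V_\rho}H_j'e^{-ik\sigma}d\sigma=(\gamma_j+O(k^{-\eps}))k^{-\theta_j}$. Hence
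\begin{equation}\label{cross}
A^{ij}(k,l)=\Big(-\frac{\gamma_i\gamma_j}{|\zeta_i-\zeta_j|^2}+O\big((k\wedge l)^{-\eps}\big)\Big)k^{-1/2-\theta_i}l^{-1/2-\theta_j}.
\end{equation}
In particular, $A^{ij}\lesssim(k\wedge l)^{-\theta_i-\theta_j}W(k,l)$.

Finally, by (\ref{Bj}), the terms of (\ref{gram}) that involve the remainder in (\ref{split}) total
\[
O\big((kl)^{-1/2}(e^{-\eps k}l^{-\eps}+e^{-\eps l}k^{-\eps})\big)=O\big((k\wedge l)^{-2}W(k,l)\big).
\]
Now (\ref{Aone}) follows from (\ref{local}) and (\ref{cross}). Shifting both indices by one leaves $\bar w_j^kw_j^l$ unchanged and multiplies $\bar w_i^kw_j^l$ by $\omega_{ij}$, so (\ref{Atwo}) follows from (\ref{localdiff}) and (\ref{cross}). The pairs outside $\mcp$ are absorbed into the error term.
\end{proof}

Schur's test with the weights $l^{-1/2}$ shows that any matrix dominated by $W$ is bounded on $\ell^2(\bbN)$. Moreover, the $k$th row and column of such a matrix have norm $O(k^{-1/2})$. These facts apply in particular to $A$.

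\subsection{Recovering the Polynomials}
Let $\{e_k\}$ be the standard basis of $\ell^2(\bbN)$, and let $\Pi_n$ be the projection onto the coordinates $l\geq n$. Let $N_n$ be the compression of $N$ to the range of $\Pi_n$. Since $A\geq0$, we have $\|N_n^{-1}\|\leq1$. For $1\leq k\leq n$, define
\[
y^{n,k}=e_k-N_n^{-1}\Pi_nAe_k.
\]
This is the unique vector for which $y^{n,k}-e_k$ lies in the range of $\Pi_n$ and $\Pi_nNy^{n,k}=\Pi_ne_k$. We also set
\[
y^n=y^{n,n}=N_n^{-1}e_n,\qquad\mu_{n,m}=(Ay^n)_{n-m},\quad0\leq m<n.
\]

\begin{lemma}\label{recover}
With $U_n=(1-\mu_{n,0})^{-1/2}$, we have $u_n=U_n\sum_{l\geq n}y^n_lv_l$ and
\[
r_n(w)=U_n\Big(1+\sum_{m=1}^{n-1}\sqrt{1-m/n}\;\mu_{n,m}w^{-m}\Big)+O(|w|^{-n-1}).
\]
For each $R>1$, the error term is uniform in $n$ and in $|w|\geq R$.
\end{lemma}

\begin{proof}
Since $N$ is bounded, so is the map $u\mapsto(x_k(u))_{k\geq1}$ from $\mcd$ to $\ell^2$. For a polynomial $u$, (\ref{symp}) and (\ref{xk}) give
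\begin{equation}\label{area}
\|u\|^2=\sum_{k\geq1}|x_k(u)|^2-\sum_{k\geq1}k|\hat u(-k)|^2.
\end{equation}
By density, $\|u\|^2\leq\sum_k|x_k(u)|^2$ on all of $\mcd$, so this map is injective. By (\ref{xk}), it takes the polynomials of degree at most $n$ onto the span of $e_1,\ldots,e_n$.

Let $v=\sum_ly^n_lv_l$. Then $x_k(v)=(Ny^n)_k$, which equals $\delta_{kn}$ for $k\geq n$ and $\mu_{n,n-k}$ for $k<n$. Thus $v$ is a polynomial of degree $n$ with positive leading coefficient. It is orthogonal to the polynomials of lower degree because every $v_l$ with $l\geq n$ is. Also, $\|v\|^2=\langle Ny^n,y^n\rangle=y^n_n=1-\mu_{n,0}$. Therefore $u_n=U_nv$.

The formula for $r_n=n^{-1/2}w^{1-n}(u_n\circ\psi)'$ now follows from (\ref{xk}). The error is uniform because (\ref{area}) gives $\sum_{k\geq1}k|\hat u_n(-k)|^2\leq\|N\|$.
\end{proof}

\subsection{The Limiting Equation}
The scaling limit of $y^n$ solves a Wiener--Hopf equation, which we handle by the classical factorization (see \cite{Krein}).

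\begin{lemma}\label{WH}
There are $\eps_0>0$ and real smooth functions $\eta_j$ on $[1,\infty)$ with $|\eta_j|+t|\eta_j'|\lesssim t^{-1/2-2\eps_0}$ so that the signed measures $\lambda_j=\delta_1-\eta_j(t)\,dt$ on $[1,\infty)$ have the following properties:
\begin{enumerate}
\item $\int K_j(s,t)\,d\lambda_j(t)=\eta_j(s)$ for $s\geq1$, and $\eta_j(1)=c_j$.
\item $E_j(p):=\int t^{-1/2-p}\,d\lambda_j(t)>0$ for every $p>0$.
\item $\iint\dot K_j(s,t)\,d\lambda_j(s)\,d\lambda_j(t)=-c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$ except on $c_j$. Let $\hat R$ denote the function in (\ref{symbol}). For real $\xi$,
\begin{equation}\label{factor}
1+\hat R(\xi)=\frac{(1-e^{-\pi(1+1/\theta)|\xi|})^2}{(1-e^{-2\pi|\xi|})(1-e^{-2\pi|\xi|/\theta})}.
\end{equation}
The function $\log(1+\hat R)$ is even, analytic in a strip around $\bbR$, and exponentially decaying there. It is therefore the Fourier transform of a real, continuous, exponentially decaying function $L$. Let $L_+$ and $L_-$ be the restrictions of $L$ to the two half-lines. Define $Y$ on $(0,\infty)$ by $\delta_0-Y=\exp(-L_+)$, where the exponential is taken with respect to convolution. Then $e^{\eps x}Y\in L^1$, and
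\[
(\delta_0+R)*(\delta_0-Y)=\exp(L_-).
\]
The right side vanishes on $(0,\infty)$, so $Y=R-R*Y$ there. It follows that $Y$ is smooth on $[0,\infty)$ and that $Y$ and $Y'$ decay exponentially. The function $\eta(t)=t^{-1/2}Y(\log t)$ then satisfies the required bounds and the equation in (1).

The higher convolution powers of $L_+$ vanish at the origin, so $\eta(1)=L(0)$. Using (\ref{factor}) and $\int_0^\infty\log(1-e^{-a\xi})d\xi=-\pi^2/(6a)$, we find
\[
L(0)=\frac{1}{\pi}\int_0^\infty\log(1+\hat R(\xi))\,d\xi=\frac{1}{12}\Big(1+\theta-\frac{4\theta}{1+\theta}\Big)=c_j.
\]
Part (2) holds because $E(p)=\exp\left(-\int_0^\infty L(x)e^{-px}dx\right)$.

By (1) and the symmetry of $K$, the double integral in (3) equals $2\int\eta'd\lambda=2\eta'(1)+\eta(1)^2$. On the other hand, integrating Euler's relation $(s\partial_s+t\partial_t)K=-K$ against $\lambda\otimes\lambda$ gives $2\int s\eta'\,d\lambda=-\int\eta\,d\lambda$. After an integration by parts, this reads
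\[
2\eta'(1)+\eta(1)^2+\int_1^\infty\eta^2=-\eta(1)+\int_1^\infty\eta^2,
\]
which proves (3).
\end{proof}

Now fix $m\geq0$, let $k=n-m$ with $n$ large, and define an approximation to $y^{n,k}$ by
\[
\yt^{n,k}=e_k-\frac1n\sum_{l\geq n}\sum_{j}\bar w_j^lw_j^k\,\eta_j(l/n)\,e_l.
\]
Note that $\|\yt^{n,k}-e_k\|\lesssim n^{-1/2}$. If $F$ is a $C^1$ function on $[1/2,\infty)$ satisfying $|F|+t|F'|\leq t^{-1/2+\eps_0}$, then, uniformly in $F$,
\begin{equation}\label{sum}
\sum_lw_i^lF(l/n)\,\yt^{n,k}_l=w_i^k\int F\,d\lambda_i+O(1/n).
\end{equation}
Indeed, each $F\eta_j$ is integrable, tends to zero, and has bounded variation. The term $j=i$ is a Riemann sum with error $O(1/n)$, and the terms $j\neq i$ are $O(1/n)$ by summation by parts.

\begin{lemma}\label{mu}
For fixed $m\geq0$ and $k=n-m$,
\begin{equation}\label{approx}
\|y^{n,k}-\yt^{n,k}\|\lesssim n^{-1/2-\eps}.
\end{equation}
Uniformly for $0\leq m\leq n/2$,
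\begin{equation}\label{muone}
\mu_{n,m}=\frac1n\sum_jc_jw_j^m+O(n^{-1-\eps}+mn^{-2}).
\end{equation}
For fixed $m\geq0$,
\begin{equation}\label{mutwo}
\mu_{n+1,m}-\mu_{n,m}=-\frac{1}{n^2}\sum_jc_jw_j^m+\frac{1}{n^{1+\tau}}\sum_{(i,j)\in\mcp}q_{ij}(1-\omega_{ij})\omega_{ij}^nw_i^m+O(n^{-1-\tau-\eps}),
\end{equation}
where $q_{ij}=\gamma_i\gamma_jE_i(\theta_i)E_j(\theta_j)|\zeta_i-\zeta_j|^{-2}>0$.
\end{lemma}

\begin{proof}
We may assume $\eps\leq\eps_0$. We have $W(s,t)\leq s^{-1/2-\eps}t^{-1/2+\eps}$ and $\sum_l(l/n)^{-1/2+\eps}|\yt^{n,k}_l|\lesssim1$. For $p\geq n/2$, apply (\ref{Aone}), and then apply (\ref{sum}) to the functions $K_j(p/n,\cdot)$. This gives
\begin{equation}\label{Ay}
(A\yt^{n,k})_p=\frac1n\sum_j\bar w_j^pw_j^k\int K_j(p/n,t)\,d\lambda_j(t)+O\big(n^{-1-\eps}(p/n)^{-1/2-\eps}\big).
\end{equation}
By Lemma \ref{WH}(1), it follows that $\|\Pi_nN\yt^{n,k}-\Pi_ne_k\|\lesssim n^{-1/2-\eps}$. Since $\|N_n^{-1}\|\leq1$, this proves (\ref{approx}).

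The $p$th row of $A$ has norm $O(n^{-1/2})$ when $n/2\leq p\leq n$. So for these $p$, (\ref{Ay}) remains true with $y^n$ in place of $\yt^{n,n}$. The integral in (\ref{Ay}) is a $C^1$ function of $p/n$ that equals $c_j$ when $p=n$, and (\ref{muone}) follows.

To prove (\ref{mutwo}), define $D_{pl}=A_{p+1,l+1}-A_{pl}$ and $y'_l=y^{n+1}_{l+1}$. Then $\Pi_n(N+D)y'=e_n$, so $N_n(y'-y^n)=-\Pi_nDy'$. Also $\mu_{n+1,m}=((A+D)y')_k$ and $\Pi_nAe_k=N_n(e_k-y^{n,k})$. Hence we have the exact formula
\begin{align*}
\mu_{n+1,m}-\mu_{n,m}&=\langle Dy',e_k\rangle+\langle y'-y^n,\Pi_nAe_k\rangle\\
&=\langle Dy',e_k\rangle-\langle Dy',e_k-y^{n,k}\rangle=\langle Dy',y^{n,k}\rangle.
\end{align*}
By (\ref{approx}) at $n+1$ and the bounds on $\eta_j$ and $\eta_j'$, we have $\|y'-\yt^{n,n}\|\lesssim n^{-1/2-\eps}$.

All of these vectors are supported on indices at least $n/2$, and each lies within $O(n^{-1/2})$ of $e_n$ or $e_k$. Suppose a matrix $X$ is dominated by $W$ on these indices. By the observations following Lemma \ref{entries},
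\[
\langle X\yt^{n,n},\yt^{n,k}\rangle\lesssim n^{-1},\qquad\langle Xy',y^{n,k}\rangle-\langle X\yt^{n,n},\yt^{n,k}\rangle\lesssim n^{-1-\eps}.
\]
On these indices, $D\lesssim n^{-\tau}W$, and the error in (\ref{Atwo}) is $O(n^{-\tau-\eps}W)$. Thus, at a cost of $O(n^{-1-\tau-\eps})$, we may replace the two vectors by their approximations and $D$ by the main terms in (\ref{Atwo}).

We now apply (\ref{sum}) in the index $l$, and its complex conjugate in the index $p$. Since $\dot K_j$ is homogeneous of degree $-2$, Lemma \ref{WH}(3) shows that the $j$th term of the first sum in (\ref{Atwo}) contributes $-n^{-2}c_j\bar w_j^kw_j^n+O(n^{-3})$. The pair $(i,j)$ in the second sum contributes
\[
n^{-1-\tau}q_{ij}(1-\omega_{ij})\bar w_i^kw_j^n+O(n^{-2-\tau}).
\]
Since $k=n-m$, this proves (\ref{mutwo}). If $(i,j)\in\mcp$, then $\theta_i$ and $\theta_j$ are less than $1$, so $\gamma_i$ and $\gamma_j$ are positive. Therefore $q_{ij}>0$ by Lemma \ref{WH}(2).
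\end{proof}

We can now prove both theorems.

\begin{proof}[Proof of Theorem \ref{outside}]
By (\ref{muone}), $U_n=1+c/(2n)+O(n^{-1-\eps})$. Insert this and (\ref{muone}) into Lemma \ref{recover}. Since $|\mu_{n,m}|\leq\|A\|$, the terms with $m>n/2$ are exponentially small when $|w|\geq R>1$. Because $P_j(w)=\frac12+\sum_{m\geq1}w_j^mw^{-m}$, we obtain
\[
r_n(w)=1+\frac1n\sum_jc_jP_j(w)+O(n^{-1-\eps})
\]
uniformly for $|w|\geq R$. Replacing $n$ by $n+1$ gives the asymptotic formula, and (\ref{lead}) is the case $w=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hess}]
For fixed $m$, we have $\mu_{n,m}\lesssim n^{-1}$ and $\mu_{n+1,m}-\mu_{n,m}\lesssim n^{-1-\tau}$. Therefore, Lemma \ref{recover} shows that the coefficient of $w^{-m}$ in $r_{n+1}-r_n$ equals $\mu_{n+1,m}-\mu_{n,m}$ if $m\geq1$, and half of this if $m=0$, up to $O(n^{-2-\tau})$. By (\ref{mutwo}), we have coefficientwise
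\[
r_{n+1}-r_n=-\frac{1}{n^2}\sum_jc_jP_j+\frac{1}{n^{1+\tau}}\sum_{(i,j)\in\mcp}q_{ij}(1-\omega_{ij})\omega_{ij}^nP_i+O(n^{-1-\tau-\eps}).
\]
Fix $l\geq-1$, sum this over the $|l|$ steps between $n-l$ and $n$, and divide by $r_n=1+O(1/n)$. The result is
\[
\frac{r_{n-l}}{r_n}-1=\frac{l}{n^2}\sum_jc_jP_j+\frac{1}{n^{1+\tau}}\sum_{(i,j)\in\mcp}q_{ij}(1-\omega_{ij}^{-l})\omega_{ij}^nP_i+O(n^{-1-\tau-\eps}).
\]
Now apply Lemma \ref{transfer} with $a=1+\tau$, and use the identities
\[
-\sum_llb_lw^{-l}=w\psi'(w),\qquad\sum_lb_l(\omega^{-l}-1)w^{-l}=\psi(\omega w)-\psi(w).\qedhere
\]
\end{proof}

\section{The Polynomials Inside the Region}\label{int}

Inside $G$, the size of $p_n$ is governed by the failure of $f$ to be single-valued around the corners. For small $y>0$, let $f_j^+(y)$ and $f_j^-(y)$ be the values at $\psi(w_je^y)$ of the continuations of $f$ across the arcs that follow and precede $z_j$, respectively.

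\begin{lemma}\label{jump}
If $\beta_j=\infty$, then $f$ extends analytically to a neighborhood of $z_j$, and so $f_j^+=f_j^-$. If $\beta_j<\infty$, then there is a constant $D_j\neq0$ so that
\[
f_j^+(y)-f_j^-(y)=D_jy^{\beta_j}(1+O(y^\eps)).
\]
\end{lemma}

\begin{proof}
Assume $z_j=0$. In some order, the two values are $f(z)$ and $f(e^{2\pi i}z)$, where $z=Cy^{2-\alpha_j}(1+O(y^\eps))$ lies in a finite sector and $C\neq0$. By Lehman's theorem, $f(z)-\zeta_j=C'z^{1/\alpha_j}(1+O(|z|^\eps))$ with $C'\neq0$. If $1/\alpha_j\notin\bbN$, then $e^{2\pi i/\alpha_j}\neq1$, and the conclusion follows.

Now suppose $1/\alpha_j=m\in\bbN$. Lift the two Schwarz reflections to the Riemann surface of the logarithm. Composition with either one turns $f$ into $1/\bar f$, so $f$ is invariant under their product, which is asymptotic to a rotation by $\pm2\pi/m$. Iterating $m$ times gives $f(e^{2\pi i}z)=f(T(z))$, where $T$ is $T_j$ or its inverse.

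If $T$ is the identity, then $f$ is single-valued and bounded near $0$, so the singularity is removable. Otherwise $T(z)=z+C''z^{\nu+1}+\cdots$ with $C''\neq0$. Since $f'(z)=mC'z^{m-1}(1+O(|z|^\eps))$, we get
\[
f(T(z))-f(z)=mC'C''z^{m+\nu}(1+O(|z|^\eps)).\qedhere
\]
\end{proof}

Since $f$ continues across each open arc by reflection, Lemma \ref{jump} shows that $\beta=\infty$ if and only if $f$ extends analytically to a neighborhood of $\barg$.

\begin{proof}[Proof of Theorem \ref{inside}]
Let $z$ range over a compact subset of $G$, and define
\[
F_z(\zeta)=\frac{\overline{f'(z)}\,\zeta}{1-\overline{f(z)}\zeta}.
\]
Expanding in the orthonormal basis $\{f^m/\sqrt{m}\}$ shows that $\langle u,F_z\circ f\rangle=u'(z)$ for all $u\in\mcd$. By Lemma \ref{recover},
\begin{equation}\label{rep}
\sqrt{\pi}\,p_{n-1}(z)=U_n\sum_{l\geq n}y^n_l\,\overline{x_l(F_z\circ f)}.
\end{equation}

By (\ref{xk}),
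\[
x_l(F_z\circ f)=\frac{\sqrt{l}}{2\pi}\int_0^{2\pi}F_z(e^{iH(s)})e^{-ils}ds.
\]
Between consecutive points $s_j$, the function $H$ continues to a rectangle of small height $\rho$ below the real axis, up to and including its vertical sides. If $\rho$ is small enough, then $e^{iH}$ stays away from the pole of $F_z$ on these rectangles. Moving the integral to their other three sides gives
\[
x_l(F_z\circ f)=\frac{\sqrt{l}}{2\pi i}\sum_j\bar w_j^l\int_0^\rho\big(F_z(f_j^+(y))-F_z(f_j^-(y))\big)e^{-ly}dy+O(\sqrt{l}\,e^{-\rho l}).
\]
Lemma \ref{jump} now implies, uniformly in $z$,
\[
x_l(F_z\circ f)=\frac{\Gamma(\beta+1)}{2\pi i}\sum_{j\in\mcj}D_jF_z'(\zeta_j)\,\bar w_j^l\,l^{-1/2-\beta}+O(l^{-1/2-\beta-\eps}).
\]

Insert this into (\ref{rep}). Since $\|y^n-e_n\|\lesssim n^{-1/2}$, the error term contributes $O(n^{-1/2-\beta-\eps})$ by the Cauchy--Schwarz inequality. By (\ref{approx}) and (\ref{sum}),
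\[
\sum_{l\geq n}w_j^l\,l^{-1/2-\beta}y^n_l=n^{-1/2-\beta}\big(w_j^nE_j(\beta)+O(n^{-\eps})\big).
\]
Finally, $U_n=1+O(1/n)$ and $\overline{F_z'(\zeta_j)}=\zeta_j^2f'(z)(\zeta_j-f(z))^{-2}$. Replacing $n$ by $n+1$ gives the theorem with
\[
C_j=\frac{i\,\Gamma(\beta+1)}{2\pi^{3/2}}\,\overline{D_j}\,\zeta_j^2w_jE_j(\beta),
\]
which is nonzero by Lemmas \ref{WH} and \ref{jump}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
The hypothesis means that $\beta<\infty$. The zeros of $p_n$ lie in the convex hull of $\barg$. Any subsequence therefore has a further subsequence along which $\nu_n$ converges weakly to a probability measure $\nu$ and each $w_j^n$ converges to a unimodular number $\xi_j$. Along it, Theorem \ref{inside} gives
\[
n^{\beta+1/2}p_n\rightarrow f'\sum_{j\in\mcj}\frac{C_j\xi_j}{(\zeta_j-f)^2}
\]
locally uniformly in $G$. The sum is a nonzero rational function of $f$ whose numerator has degree at most $2|\mcj|-2$. Hurwitz's theorem now gives the bound on the number of zeros.

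Let $z$ be a point of $G$ at which the limit does not vanish, or any point of $\Omega$. By Theorems \ref{inside} and \ref{outside}, a neighborhood of $z$ is free of zeros for all large $n$ in the subsequence. Since $\kappa_n^{1/n}\rightarrow1/b_{-1}$,
\[
\int\log|z-t|\,d\nu(t)=\lim\frac1n\log\frac{|p_n(z)|}{\kappa_n}=
\begin{cases}
\log b_{-1},&z\in G,\\
\log|b_{-1}\Phi(z)|,&z\in\Omega.
\end{cases}
\]
Thus $\nu$ and the equilibrium measure have the same potential almost everywhere with respect to area, and so they are equal.
\end{proof}

\section{Regions with Straight and Circular Sides}\label{examples}

Suppose two segments meet at an angle $\pi/m$, where $m\geq2$. Then the product of the two reflections has order $m$, so $\beta_j=\infty$. By a M\"{o}bius transformation, the same is true when the sides are circular arcs. This makes the quantities in our theorems easy to compute.

\vspace{2mm}

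\noindent\textbf{Example.} The half-disk has two right angles, so $c=1/6$ and $\tau=1$, and $\mcp$ is empty. Thus the left side of (\ref{lead}) is asymptotic to $1/(6n)$, and $n^2\Delta_{n,-1}\rightarrow b_{-1}/12$.

\vspace{2mm}

\noindent\textbf{Example.} For the regular polygon with $d$ sides, we have $c=2/(3(d-2))$, and $n^2\Delta_{n,k}$ converges for every $k$. If $d\geq5$, then $\beta=(d+2)/(d-2)$. In this case the maximum of $|p_n|$ on any closed disk in $G$ is comparable to $n^{-\beta-1/2}$, and the full sequence $\{\nu_n\}$ converges to the equilibrium measure. The last conclusion holds for every polygon that has an interior angle not of the form $\pi/m$.

\vspace{2mm}

\noindent\textbf{Example.} An L-shaped polygon has one interior angle equal to $3\pi/2$ and five right angles. Here $\Delta_{n,k}=O(n^{-2})$ and $\beta=1/3$, and $\mcj$ has one element. Hence $n^{5/6}|p_n(z)|$ converges to a positive limit at every point of $G$, and all of the zeros tend to $\partial G$. A T-shaped polygon has two interior angles equal to $3\pi/2$, so $\tau=2/3$. For this region the rate $n^{-2}$ fails, and the exact order of $\Delta_{n,-1}$ is $n^{-5/3}$.

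\begin{thebibliography}{99}

\bibitem{Grunsky} B. Beckermann and N. Stylianopoulos, {\em Bergman orthogonal polynomials and the Grunsky matrix}, Constr. Approx. 47 (2018), 211--235.

\bibitem{BO} A. Borodin and A. Okounkov, {\em A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory 37 (2000), 386--396.

\bibitem{Gaier} D. Gaier, {\em Lectures on Complex Approximation}, Birkh\"{a}user, Boston, 1987.

\bibitem{JV} K. Johansson and F. Viklund, {\em Coulomb gas and the Grunsky operator on a Jordan domain with corners}, arXiv:2309.00308.

\bibitem{Krein} M. G. Krein, {\em Integral equations on a half-line with kernel depending upon the difference of the arguments}, Uspekhi Mat. Nauk 13 (1958), no. 5, 3--120.

\bibitem{Lehman} R. S. Lehman, {\em Development of the mapping function at an analytic corner}, Pacific J. Math. 7 (1957), 1437--1449.

\bibitem{LSS} A. L. Levin, E. B. Saff, and N. Stylianopoulos, {\em Zero distribution of Bergman orthogonal polynomials for certain planar domains}, Constr. Approx. 19 (2003), 411--435.

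\bibitem{MSS} V. Maymeskul, E. B. Saff, and N. Stylianopoulos, {\em $L^2$-approximations of power and logarithmic functions with applications to numerical conformal mapping}, Numer. Math. 91 (2002), 503--542.

\bibitem{MD} E. Mi\~{n}a-D\'{i}az, {\em On the leading coefficient of polynomials orthogonal over domains with corners}, Numer. Algorithms 70 (2015), 1--8.

\bibitem{MDW} E. Mi\~{n}a-D\'{i}az and A. Wennman, {\em Asymptotics of Bergman polynomials for domains with reflection-invariant corners}, arXiv:2404.09335.

\bibitem{NS} S. Nag and D. Sullivan, {\em Teichm\"{u}ller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle}, Osaka J. Math. 32 (1995), 1--34.

\bibitem{Shift} E. B. Saff and N. Stylianopoulos, {\em Asymptotics for Hessenberg matrices for the Bergman shift operator on Jordan regions}, Complex Anal. Oper. Theory 8 (2014), 1--24.

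\bibitem{SSzeros} E. B. Saff and N. Stylianopoulos, {\em On the zeros of asymptotically extremal polynomial sequences in the plane}, J. Approx. Theory 191 (2015), 118--127.

\bibitem{Simanek} B. Simanek, {\em Ratio asymptotics, Hessenberg matrices, and weak asymptotic measures}, arXiv:1303.4813.

\bibitem{Corners} N. Stylianopoulos, {\em Strong asymptotics for Bergman polynomials over domains with corners and applications}, Constr. Approx. 38 (2013), 59--100.

\end{thebibliography}
\end{document}
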